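\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{On the recognition of $H$-graphs for unicyclic $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $H$-graphs are the intersection graphs of connected subgraphs of subdivisions of a graph $H$. In 1992, B\'{\i}r\'o, Hujter, and Tuza asked whether they can be recognized in polynomial time for fixed $H$. For connected $H$, this is known to be possible if $H$ is a tree, a cycle, or a cycle with one pendant edge, and the problem is NP-hard if $H$ has two cycles.

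We settle all the remaining cases by giving a polynomial-time algorithm for every connected $H$ with exactly one cycle. Hence, unless $\mathrm{P}=\mathrm{NP}$, the $H$-graphs of a connected graph $H$ can be recognized in polynomial time if and only if $H$ has at most one cycle.
\end{abstract}

\section{Introduction}

B\'{\i}r\'o, Hujter, and Tuza~\cite{BHT} defined $H$-graphs while studying precoloring extension. One subdivides the edges of a graph $H$ at will, picks connected subgraphs of the result, and takes their intersection graph. A single edge yields the interval graphs, a cycle yields the circular-arc graphs, and all trees together yield the chordal graphs. These three classes can be recognized in polynomial time~\cite{BL,Tucker,Golumbic}, and B\'{\i}r\'o et al.\ asked whether the same holds for every fixed $H$.

Chaplick, T\"opfer, Voborn\'{\i}k, and Zeman~\cite{CTVZ} gave a polynomial algorithm for each tree $H$, and proved NP-hardness when two cycles of $H$ share an edge. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} et al.~\cite{Beyond} extended the hardness to every connected $H$ with two distinct cycles. They also solved the case of the \emph{lollipop}, a cycle with one pendant edge. They left the following question, which to our knowledge has stayed open for all graphs other than cycles and lollipops.
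\begin{itemize}
\item Can $H$-graphs be recognized in polynomial time whenever $H$ has exactly one cycle?
\end{itemize}
We answer it positively.

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph with exactly one cycle. Given an $n$-vertex graph $G$, one can find an $H$-representation of $G$, or conclude that there is none, in time $f(H)\cdot n^{\Oh(\|H\|^2)}$ for some function $f$.
\end{theorem}

Together with the results of \cite{CTVZ,Beyond} quoted above, this completes the classification; see Table~\ref{tab}.

\begin{corollary}
Let $H$ be a fixed connected graph. Recognizing $H$-graphs takes polynomial time if $H$ has at most one cycle, and is NP-hard otherwise.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{|lll|}
\hline
Connected graph $H$ & Recognition & Ref.\\
\hline
tree & polynomial & \cite{CTVZ}\\
cycle & polynomial & \cite{Tucker}\\
lollipop & polynomial & \cite{Beyond}\\
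any graph with exactly one cycle & polynomial & Theorem~\ref{thm:main}\\
\hline
two cycles sharing an edge & NP-hard & \cite{CTVZ}\\
any graph with two cycles & NP-hard & \cite{Beyond}\\
\hline
\end{tabular}
\caption{The complexity of recognizing $H$-graphs for fixed $H$.}\label{tab}
\end{table}

Our main tool is an idea of Fomin, Golovach, and Raymond~\cite{FGR}. The models that enter a subdivided edge from one end are nested, so a few extreme members can stand for a whole family. They used this to bound the mim-width and the number of minimal separators of $H$-graphs, and thereby to solve optimization problems. We use it to search for the representation itself.

Their separator bound lets us guess the relevant cliques at the nodes of $H$. Each component left after deleting these cliques must then be placed on the cycle or on an edge of a pendant tree. On an edge the components form chains, as in the algorithm for trees~\cite{CTVZ}. On the cycle they need not, and there are exponentially many ways to choose which components go there. Our main step is an exchange lemma. It shows that the effect of the choices made so far is described by a bounded number of extreme vertices.

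We also need to find circular-arc representations in which given cliques have common points in a given cyclic order. Derbisz and Krawczyk~\cite{DK} gave a fixed-parameter algorithm for the problem without a prescribed order, using a description of all normalized representations. We give a direct proof of the ordered version. It uses classical techniques: normalization~\cite{Hsu}, the forcing relation and triangle lemma for transitive orientations~\cite{Gallai,Golumbic}, and their analogue for intervals~\cite{McConnell}.

\paragraph{Organization of the paper.}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:pins} treats circular-arc representations. Section~\ref{sec:frames} reduces recognition to the problem of distributing components, which is solved in Section~\ref{sec:dp}.

\section{Definitions}\label{sec:def}

\paragraph{Basics.}
The input graph $G$ is simple and has $n$ vertices. The graph $H$ has $\|H\|$ edges, and two parallel edges count as a cycle. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A vertex is \emph{complete} to $X$ if it is adjacent to every vertex of $X$. To \emph{guess} means to try all possibilities. We write $f$ for unspecified functions.

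\paragraph{Representations.}
An \emph{$H$-representation} of $G$ assigns to each vertex a non-empty connected set of nodes of a subdivision of $H$, its \emph{model}, so that two vertices are adjacent exactly when their models meet. We often identify a vertex with its model. When we subdivide an edge further, the new node joins every model that contains both its neighbors. A representation is \emph{maximal} if the total size of its models is as large as possible on the same subdivision, subject to no model shrinking.

On a cycle, models are called \emph{arcs}. An arc may be the whole cycle, and its complement is its \emph{gap}. In a maximal representation,
\begin{equation}\label{eq:max}
\text{each end of the gap of $v$ lies in the arc of a non-neighbor of $v$,}
\end{equation}
as otherwise the arc could be extended. A representation on a cycle is \emph{pinned} by $(C_1,\dots,C_k)$ if there are distinct nodes $p_1,\dots,p_k$ in clockwise order, the \emph{pins}, such that every vertex of $C_i$ contains $p_i$. Other vertices may contain $p_i$ as well, so extending arcs keeps a representation pinned.

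\paragraph{Known results.}
A \emph{minimal separator} is an inclusion-minimal vertex set separating some two given vertices. The minimal separators of a graph can be listed in polynomial time per separator~\cite{BBC}.

\begin{proposition}[\cite{FGR}]\label{prop:sep}
An $n$-vertex $H$-graph has at most $(2n+1)^{\|H\|}+\|H\|(2n)^2$ minimal separators.
\end{proposition}

A \emph{module} is a vertex set $M$ such that every other vertex is adjacent to all or none of $M$.

\begin{proposition}[Gallai~\cite{Gallai}]\label{prop:gallai}
Let $X$ be a graph with at least two vertices such that $X$ and its complement are connected. The maximal proper modules of $X$ partition its vertices. Any two edges joining different maximal modules are linked by a sequence of steps, each passing from an edge $uv$ to an edge $uw$ with $vw\notin E(X)$.
\end{proposition}

These modules can be computed in polynomial time. We also use a standard fact. Given a connected graph and cliques $P,Q$, one can find in polynomial time a representation on a path in which $P$ contains the first node and $Q$ the last, if one exists. To do so, attach to each non-empty one of $P,Q$ a new vertex complete to it, give that vertex a private neighbor, and run interval graph recognition~\cite{BL}.

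\section{Pinned representations can be found in polynomial time}\label{sec:pins}

The goal of this section is the following theorem. We first solve a problem on the line, and then show where to cut the circle.

\begin{theorem}\label{thm:pins}
Given $G$ and $C_1,\dots,C_k\subseteq V(G)$ with $k\ge1$, one can find a representation pinned by $(C_1,\dots,C_k)$, or conclude that there is none, in time $f(k)\cdot n^{\Oh(k)}$.
\end{theorem}

\subsection{Intervals with prescribed relations}

Suppose that each pair $u,v$ of elements of a finite set is labeled as \emph{nested} (with the inner element specified), \emph{overlapping}, or \emph{disjoint}. We give the pair the \emph{value} $\lambda(u,v)=0$, $1$, or $2$, respectively, and call it an \emph{edge} if its value is positive. A \emph{realization} is a family of real intervals with distinct endpoints and with these relations. It orients every edge from left to right.

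\begin{lemma}\label{lem:line}
Given the labels and directions for some edges, one can find in polynomial time a realization with these directions, if one exists.
\end{lemma}

\begin{proof}
The output can be checked, so we assume that a solution exists. Two edges $uv$ and $uw$ are \emph{tied} if
\[
\lambda(v,w)\ne\max\{\lambda(u,v),\lambda(u,w)\}.
\]
This happens in two situations. In both, the direction of one edge forces that of the other.
\begin{itemize}
\item[(T1)] $\lambda(v,w)=0$, or $\lambda(v,w)=1$ and $\lambda(u,v)=\lambda(u,w)=2$. Then both edges leave $u$ or both enter $u$.
\item[(T2)] The three values are $1,1,2$. Then the triangle is oriented transitively, and the interval that overlaps the other two is in the middle.
\end{itemize}
Conversely, an orientation that obeys the ties and has no directed triangle comes from a realization. Indeed, it prescribes the order of every two endpoints, and transitivity has to be checked on three intervals only. If these span at most two edges, or have values $1,1,2$, the ties leave only the orientation of the assumed solution and its mirror image. For values $1,1,1$, or $2,2,2$, or $1,2,2$, each permitted orientation is clearly realizable.

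The transitive closure of being tied partitions the edges into \emph{classes}. Each class is connected and has exactly two orientations obeying the ties, its \emph{directed classes}. It remains to avoid directed triangles.

\begin{claim}\label{cl:span}
Let $\mathcal C$ be a class and $S$ the set of ends of its edges.
\begin{itemize}
\item[(a)] If $uv$ is the only edge of $\mathcal C$ in a triangle $yuv$, then $y\notin S$.
\item[(b)] If $y\notin S$, then $\lambda(y,\cdot)$ takes a single value $c$ on $S$. If $c>0$, all pairs in $S$ have value at most $c$.
\item[(c)] No edge inside $S$ is tied to an edge leaving $S$.
\end{itemize}
\end{claim}

\begin{cproof}
Suppose that $uv\in\mathcal C$, that $yu,yv\notin\mathcal C$, and that one of $yu,yv$ is an edge. Applying the definition of ties at $u$ and at $v$ gives
\begin{equation}\label{eq:apex}
\lambda(y,u)=\lambda(y,v)\ge\lambda(u,v).
\end{equation}

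For (a), we show that the hypothesis passes from $uv$ to any edge $vw$ tied to it. We have $w\ne y$. Since $vy$ and $vw$ are not tied, $yw$ is an edge. If $yw\in\mathcal C$, then it is tied to neither $yu$ nor $yv$, and \eqref{eq:apex} gives $\lambda(u,w)=\lambda(v,w)\ge\lambda(u,v)$. But then $uv$ and $vw$ are not tied. So $yw\notin\mathcal C$. By induction, no edge of $\mathcal C$ contains $y$.

For (b), the value is constant by \eqref{eq:apex}, and if $c>0$, the edges of $\mathcal C$ have value at most $c$. Suppose that $x,u\in S$ and $\lambda(x,u)>c$, and take $uv\in\mathcal C$. Then $ux$ is not tied to $uv$, so $\lambda(x,v)>c$. This contradicts (a) for the triangle $xuv$. Item (c) follows from (b) and the definition of ties.
\end{cproof}

\begin{claim}\label{cl:two}
A triangle meeting exactly two classes is not directed in any orientation obeying the ties.
\end{claim}

\begin{cproof}
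Let $uv$ be alone in its class, and let $S$ be as above, so $y\notin S$ for the third vertex $y$. If the triangle is directed, a sequence of ties leads from $(y,u)$ to $(v,y)$. By Claim~\ref{cl:span}(c), it uses no edge inside $S$. Replace every vertex of $S$ in it by $u$. A step involving at most one vertex of $S$ remains a valid step by Claim~\ref{cl:span}(b). A step involving two vertices of $S$ has type (T1) and becomes trivial. We obtain a sequence of ties from $(y,u)$ to $(u,y)$, which is impossible.
\end{cproof}

\begin{claim}\label{cl:three}
If a triangle $uvy$ meets three classes, there are disjoint sets $M_u,M_v,M_y$ such that the directed classes of $(u,v)$, $(u,y)$, $(v,y)$ are $M_u\times M_v$, $M_u\times M_y$, $M_v\times M_y$.
\end{claim}

\begin{cproof}
Define $S$ for the class of $uv$, and let $c=\lambda(y,u)$. Let $\Gamma$ be the graph on $S$ formed by the pairs of value less than $c$. By (T1), all pairs $(x,y)$ with $x$ in one component of $\Gamma$ lie in one directed class. Thus $u$ and $v$ lie in different components $M_u$ and $M_v$.

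All pairs between different components have value $c$. For $(u',v')\in M_u\times M_v$, the edge $u'v'$ is therefore tied to $u'w$ exactly when $v'w$ is an edge of $\Gamma$, and this tie has type (T1). The same holds at $v'$. So the directed class of $(u,v)$ is $M_u\times M_v$.

Likewise, the directed class of $(u,y)$ is a product $M'_u\times M'_y$. It contains $M_u\times\{y\}$, so $M_u\subseteq M'_u$. Symmetry gives equality, and the same argument applies at $v$ and $y$.
\end{cproof}

Let $R$ be the graph whose vertices are the sets, and whose edges are the classes, that occur in Claim~\ref{cl:three}. Consider two of its edges $M\times M'$ and $M\times M''$, and pick $u\in M$, $v\in M'$, $w\in M''$. The edges $uv$ and $uw$ are not tied, so $vw$ is an edge. It has no end in $M$, so it lies in a third class, which is $M'\times M''$ by Claim~\ref{cl:three}. Hence $R$ is a disjoint union of cliques, and the assumed solution orients each of them transitively.

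Now orient every class that contains a prescribed edge as prescribed. The resulting partial orientation of $R$ is acyclic, and we complete it along a topological order. Orient the remaining classes arbitrarily. A triangle within one class is oriented as in the assumed solution or in reverse. The other triangles are covered by Claims~\ref{cl:two} and~\ref{cl:three}. So there is no directed triangle.
\end{proof}

\subsection{Cutting the circle}

\begin{proof}[Proof of Theorem~\ref{thm:pins}]
Again we assume that a solution exists and check the output. A vertex adjacent to all others may receive the whole cycle, so we delete such vertices. We may assume that some vertex remains. Take a maximal pinned representation, and write $M_v$ for the arc of $v$.

\begin{claim}
We have $M_u\subseteq M_v$ if and only if $N[u]\subseteq N[v]$. The arcs $M_u$ and $M_v$ cover the cycle if and only if $N[x]\subseteq N[v]$ for every non-neighbor $x$ of $u$.
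\end{claim}

\begin{cproof}
The forward implications are clear. If $N[u]\subseteq N[v]$, we can replace $M_v$ by $M_u\cup M_v$, so maximality gives the first statement.

Under the last condition, all non-neighbors of $u$ thus lie inside $M_v$. By \eqref{eq:max}, so do both ends of the gap of $u$. If the two gaps met, the gap of $v$ would therefore lie inside that of $u$. A non-neighbor of $v$ would then be a non-neighbor of $u$ and lie inside $M_v$, which is absurd.
\end{cproof}

Draw the cycle as a circle, and view each arc as one side of a chord. Two chords define four \emph{quadrants}, the intersections of a side of one with a side of the other. By the claim, we can compute from $G$ which quadrants are empty. In particular, we know which vertices have the same chord, and we keep one copy of each chord. Separate chords with a common endpoint without making them cross. Now two chords either cross or have exactly one empty quadrant, and we know which.

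It suffices to find a chord diagram with these empty quadrants, together with pins lying in the required sides. Giving each vertex its open side then represents $G$.

We name each endpoint by the side that starts there clockwise. The \emph{anchor} of a pin is the last endpoint before it, and we guess the anchors. The \emph{sign vector} of a point records, for every chord, the side containing the point.

\begin{claim}\label{cl:cut}
One can compute $f(k)+\Oh(n)$ sign vectors such that some solution with the guessed anchors has a point $q$ with one of these vectors.
\end{claim}

\begin{cproof}
This is trivial for one chord. Otherwise, let $X$ be the graph of crossings.

Suppose first that, for a non-empty proper set $M$ of chords, we know the cyclic order of the four endpoints of any chord in $M$ and any chord outside $M$. Fix an endpoint $a$ of a chord outside $M$. Guess the first endpoint $e$ after $a$ that belongs to a chord of $M$, and let $q$ lie just before $e$. Then $q$ has the signs of $a$ on $M$ and the signs of $e$ outside $M$, so its sign vector is known.

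For non-crossing chords, the cyclic order is given by the empty quadrant. So if $X$ is disconnected, we take a component as $M$.

Next observe that if $u$ crosses two non-crossing chords $v$ and $w$, then one endpoint of $u$ lies beyond $v$ as seen from $w$, and the other lies beyond $w$ as seen from $v$. Hence the cyclic order for $u,v$ determines that for $u,w$. If $X$ and its complement are connected, we take a maximal proper module as $M$. By Proposition~\ref{prop:gallai}, one binary guess gives all the orders we need.

Finally, let the complement of $X$ have components $M_1,\dots,M_r$ with $r\ge2$. By the same observation, we can compute a sign vector $s_j$ on $M_j$ such that every chord outside $M_j$ has one endpoint with vector $s_j$ and one with the opposite vector $-s_j$. The points with vector $s_j$ form a single arc. Indeed, let $p,p'$ have vector $s_j$ and let $p''$ have vector $-s_j$. On the arc from $p$ through $p'$ to $p''$, each chord of $M_j$ has exactly one endpoint, and it lies between $p'$ and $p''$. The same holds for $-s_j$. Consequently, the endpoints of $M_j$ form two uninterrupted runs, and each chord of $M_j$ has one endpoint in each run.

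If $M_j$ contains no anchor, every pin has vector $s_j$ or $-s_j$ on it. Its \emph{type} records, for each pin, which of these two vectors meet the requirements of that pin. There are at most $4^k$ types. For each type choose one set $M_{j'}$. Move the two runs of every other $M_j$ of this type immediately before the two runs of $M_{j'}$, so that the side with vector $s_{j'}$ receives $s_j$. This preserves the empty quadrants, the anchors, and the requirements of the pins.

Let $q$ lie just before the run containing the first anchor. Its vector on each $M_j$ is $\pm s_j$. Apart from the at most $k$ sets containing anchors, the sign depends only on the type.
\end{cproof}

Guess the sign vector of $q$ and the order in which the pins and their anchors follow $q$. Cut the circle at $q$, and replace each chord by its side that avoids $q$. We obtain intervals whose labels are known.

We require each anchor to lie in the sides prescribed for its pin (on all chords but its own), and the anchors to occur in the guessed order. Each requirement concerns two intervals only. So it either holds automatically or prescribes the direction of one edge. Lemma~\ref{lem:line} finds a realization. We close the line into a circle and put each pin just after its anchor. The total number of guesses is $f(k)\cdot n^{\Oh(k)}$.
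\end{proof}

\section{$H$-graphs have few frames}\label{sec:frames}

From now on, $H$ is connected and has a unique cycle $O$, with nodes $u_1,\dots,u_t$ in this order. The other edges are \emph{pendant}, and ``below'' means farther from $O$ in a pendant tree. We divide each pendant edge into a middle part and two \emph{legs}. A leg joins its \emph{base}, which is a node of $H$, to its \emph{tip}. Let $d\le 2\|H\|$ be the number of legs.

A \emph{frame} consists of a clique $S_b$ of $G$ for each node $b$ of $H$, and a set $T_e\subseteq B_e$ for each leg $e$, where $B_e$ denotes the clique of the base of $e$. Put
\[
W=\bigcup_{b\in V(H)}S_b,\qquad A=\bigcup_{j=1}^t S_{u_j}.
\]
The components of $G-W$ are the \emph{pieces}. A piece is \emph{bound} to a pendant edge $bb'$ if it has neighbors in both $S_b\setminus S_{b'}$ and $S_{b'}\setminus S_b$. It is \emph{free} if it is bound to no edge.

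A piece $K$ \emph{fits} a leg $e$ if $N(K)\subseteq B_e$, every vertex of $T_e$ is complete to $K$, and $G[N[K]]$ has a representation on a path in which all of $N(K)$ contains the first node. Write $K\prec K'$ if every vertex of $N(K)$ is complete to $K'$. This relation is transitive and implies $N(K)\subseteq N(K')$. A \emph{chain} is a set of pieces that can be ordered as $K_1\prec K_2\prec\cdots$.

A \emph{distribution} sends each free piece to $O$ or to a leg so that:
\begin{itemize}
\item the pieces sent to a leg fit it and form a chain;
\item the pieces sent to $O$ have all their neighbors in $A$, and together with $A$ they induce a graph that has a representation pinned by $(S_{u_1},\dots,S_{u_t})$.
\end{itemize}

\begin{lemma}\label{lem:frames}
In time $f(H)\cdot n^{\Oh(\|H\|^2)}$ one can compute a list of frames such that, if $G$ is an $H$-graph, one of them has the following properties.
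\begin{itemize}
\item[(i)] For each leg $e$ there is a $j$ with $B_e\cap A\subseteq S_{u_j}$.
\item[(ii)] It has a distribution.
\item[(iii)] Each of its distributions can be turned into an $H$-representation of $G$ in time $f(H)\cdot n^{\Oh(\|H\|)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal $H$-representation of $G$. For a node $b$ of $H$, let $Y_b$ be the set of vertices lying strictly below $b$, and put $S_b=N(Y_b)$. All vertices of $S_b$ contain $b$, so $S_b$ is a clique. For a pendant edge $e=bb'$ with $b'$ below $b$, let $Y_e\subseteq Y_b$ consist of the vertices in the branch that starts with $e$. Then $S_b$ is the union of the sets $N(Y_e)$ over these edges.

\begin{claim}\label{cl:sep}
The set $N(Y_e)$ is a minimal separator of $G$ or equals $S_{b'}$.
\end{claim}

\begin{cproof}
If no vertex of $Y_e$ meets the path from $b$ to $b'$, then $Y_e=Y_{b'}$. Otherwise, let $\alpha$ be the first node of this path that lies in some $y\in Y_e$. Every vertex of $N(Y_e)$ contains $b$ and $\alpha$. By maximality, the node preceding $\alpha$ lies in a non-neighbor $v$ of $y$. By the choice of $\alpha$, the vertex $v$ contains $b$. So $N(Y_e)$ separates $y$ from $v$, and each of its vertices is adjacent to both.
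\end{cproof}

We now trim the representation. For each node $b\notin V(O)$ of $H$, insert a node $b^+$ just above $b$ and add it to all models containing $b$. Then, whenever a vertex outside $S_b$ contains a node $b$ of $H$, delete the part of its model below $b$, and delete $b$ too if $b\notin V(O)$.

No adjacency is lost. Indeed, suppose two vertices met in a deleted part, and take the highest node $b$ at or above that meeting point at which one of them is cut. That vertex has no neighbor in $Y_b$, so both contained $b$. They still meet at $b^+$, or at $b$ if $b\in V(O)$. Also, a vertex of $S_b$ is not cut at $b$ or above, since it has a neighbor in $Y_b$.

After trimming, a node $b\notin V(O)$ of $H$ lies exactly in the vertices of $S_b$, and only vertices of $S_{u_j}$ pass from $u_j$ into a pendant tree. This proves (i). It also shows that each piece lies on the cycle or in the interior of a pendant edge. A piece bound to $bb'$ must lie on $bb'$.

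Consider a pendant edge $bb'$. The pieces on it are linearly ordered from $b$ to $b'$. Those with no neighbor in $S_{b'}\setminus S_b$ form an initial segment. If this segment is empty, insert the tip of the leg $e$ with base $b$ next to $b$, and put $T_e=S_b$. Otherwise, insert the tip just after the last piece $K$ of the segment, and let $T_e$ be the set of vertices of $S_b$ complete to $K$. In both cases extend the vertices of $T_e$ to the tip. This creates no adjacency, and the tip lies exactly in the vertices of $T_e$.

Among the remaining pieces, those with no neighbor in $S_b\setminus S_{b'}$ form a final segment. We use it in the same way to define the leg $e'$ with base $b'$. The middle part then carries exactly the pieces bound to $bb'$.

On a leg, the vertices of $W$ belong to $B_e$ and occupy initial segments starting at the base. So the pieces on the leg fit it and form a chain, ordered from the tip to the base. Two vertices of $A$ that meet in a pendant tree also meet at its root on the cycle. Hence restricting the representation to the cycle gives the required pinned representation, and (ii) holds.

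For (iii), take any distribution and represent the cycle by Theorem~\ref{thm:pins}. On a leg $e$, place the representations of the graphs $G[N[K]]$ side by side, with the last piece of the chain nearest the base and with their first nodes facing the base. Extend each vertex of $N(K)$ back to the base, and each vertex of $T_e$ over the whole leg. Put $B_e$ at the base. By the definitions of fitting and of $\prec$, this creates only edges of $G$.

On a middle part, represent the graph induced by $T_e$, $T_{e'}$, and the bound pieces, with exactly $T_e$ and $T_{e'}$ at the two end nodes. The trimmed representation shows that this is possible. This graph is connected or is a disjoint union of at most two cliques, so we can find such a representation.

Glue these parts together. Each vertex of $W$ contains the same tips and the same nodes of $H-V(O)$ as in the trimmed representation, and it contains $u_j$ whenever it is in $S_{u_j}$. So its model is connected. Two adjacent vertices of $W$ used to meet on the cycle, on a middle part, or on a leg. They still meet on the cycle, on that middle part, or at the base of that leg. All edges incident with pieces are represented as well.

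It remains to compute the list. If $G$ has more minimal separators than Proposition~\ref{prop:sep} allows, the list is empty. Otherwise we guess the sets $N(Y_e)$ from the leaves upwards using Claim~\ref{cl:sep}. This determines the cliques $S_b$ and the pieces. Each $T_e$ then has at most $n+1$ possible values.
\end{proof}

\section{Distributions can be found in polynomial time}\label{sec:dp}

Fix a frame with property (i) of Lemma~\ref{lem:frames}. In this section all pieces are free. We process them in order of increasing neighborhood size, and keep only polynomially many partial solutions.

Partition the pieces into \emph{groups} with equal neighborhoods, and sort the groups by the size of this neighborhood. At \emph{stage} $i$, the pieces of the first $i$ groups are \emph{past} and the others are \emph{future}. In every chain, the past pieces come first.

A \emph{partial distribution} sends the past pieces to $O$ or to legs, so that each leg receives a chain of pieces fitting it, and the pieces sent to $O$ have all their neighbors in $A$. If a leg $e$ receives some piece, its \emph{head} $C_e$ is the neighborhood of the last piece of its chain. Otherwise it has no head.

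Given the heads, a piece $K$ is \emph{low} if $N(K)\subseteq C_e$ for some head $C_e$. Low pieces are past, and every past piece sent to a leg is low. Therefore \emph{two partial distributions with the same heads can differ only on low pieces}.

\subsection{Tests}

Fix a stage and the heads. A \emph{test} consists of the following data.
\begin{itemize}
\item A set $\Sigma$ of at most $t$ pieces.
\item A cyclic sequence formed by $u_1,\dots,u_t$, in this order, and at most $td$ disjoint pairs of consecutive \emph{markers}. The part of the cycle between the two markers of a pair is a \emph{block}. The parts between successive blocks are \emph{stretches}. Both include the markers at their ends.
\item For each marker, a set of the form $S_{u_j}$ or $S_{u_j}\cap(N(z)\cup N(x))$ with $z,x\in V(G)$.
\item At most $d$ vertices, the \emph{representatives}.
\end{itemize}
Let $Z$ be the set of vertices $w\in A$ that are adjacent to all other vertices of $A$, complete to all pieces of $\Sigma$, and complete to every non-low piece to which all the representatives are complete.

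Given a partial distribution, let $X$ be the union of the low pieces outside $\Sigma$ that it sends to $O$. It \emph{passes} the test if $X=\emptyset$, or if $G[A\cup X]$ has a representation on a cycle carrying the given cyclic sequence such that:
\begin{itemize}
\item[(P1)] all vertices of $S_{u_j}$ contain $u_j$, and each marker lies exactly in the vertices of its set;
\item[(P2)] every vertex of $X$ lies inside a block;
\item[(P3)] every vertex of $A\setminus Z$ that belongs to all marker sets is complete to $X$.
\end{itemize}

\begin{lemma}\label{lem:tests}
There are $f(H)\cdot n^{\Oh(\|H\|^2)}$ tests, and each can be evaluated within the same time bound.
\end{lemma}

\begin{proof}
The count is immediate, and (P3) is checked directly. We may assume that $X\neq\emptyset$ and that there is a block.

Add to $G[A\cup X]$ a vertex for each marker, adjacent to the set of that marker. For each stretch, add a \emph{blocker} adjacent to the vertices of its two markers, to their sets, and to $S_{u_j}$ for each $u_j$ in the stretch. Apply Theorem~\ref{thm:pins} with the given cyclic sequence as pins. At $u_j$ we require $S_{u_j}$ and the blocker of its stretch. At a marker we require its set, its vertex, and the blocker of its stretch. If there is only one block, we add a pin inside it, requiring some vertex of $X$.

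A representation satisfying (P1) and (P2) extends to this graph: give each marker vertex its marker, and each blocker its stretch. Here we use that a vertex of $A$ meeting a stretch contains one of its ends or lies inside it.

Conversely, in a pinned representation of this graph, the marker vertices enforce (P1). Each blocker contains all pins of its stretch and misses some pin outside it. So it covers its stretch, which enforces (P2).
\end{proof}

\subsection{The exchange lemma}

\begin{lemma}\label{lem:exchange}
Let $\varphi$ be a distribution and fix a stage. There is a test, passed by the past part of $\varphi$, with the following property. If a partial distribution $\psi$ has the same heads and passes the test, then following $\psi$ on the past and $\varphi$ on the future gives a distribution.
\end{lemma}

\begin{proof}
The combined assignment has valid chains, since the first future piece on a leg only has to be compatible with the head. We must take care of the cycle.

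Let $\mathcal M$ be a maximal pinned representation of the graph induced by $A$ and the pieces that $\varphi$ sends to $O$. Its pins are $u_1,\dots,u_t$. Different pieces occupy disjoint connected parts of the cycle. Let $\Sigma$ be the set of pieces containing a pin.

\paragraph{Blocks.}
Consider the pieces lying strictly between two consecutive pins. Every vertex of $A$ contains a pin. So if $K$ lies between $K_1$ and $K_2$, then $N(K)\subseteq N(K_1)\cup N(K_2)$. Hence, for each head $C_e$, the pieces with neighborhood inside $C_e$ are consecutive. We can thus partition the low pieces outside $\Sigma$ into at most $td$ runs of consecutive pieces, each run belonging to a single head.

The \emph{span} of a run is the path from its first node to its last node. A vertex of $A$ meeting the span contains one of its ends, and so belongs to the head of the run. By property~(i), all these vertices belong to $S_u$ for a single pin $u$.

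Let $\alpha$ be an end of the span, and let $\alpha'$ be its neighbor outside the span. Let $L$ be the set of vertices of $S_u$ containing $\alpha$ or $\alpha'$. It includes every vertex that contains both nodes.

\begin{claim}\label{cl:marker}
We have $L=S_u$ or $L=S_u\cap(N(z)\cup N(x))$ for some vertices $z,x$.
\end{claim}

\begin{cproof}
Assume $L\ne S_u$, so $\alpha'\ne u$. Delete $u$ from the cycle, and draw the resulting path with $\alpha'$ to the left of $\alpha$. Among the vertices lying entirely in this path, let $z$ be one that lies left of $\alpha$ and starts as late as possible. Let $x$ be one that lies right of $\alpha'$ and ends as early as possible.

Let $w\in S_u\setminus L$. Its gap is a subpath containing $\alpha'$ and $\alpha$. By \eqref{eq:max}, the ends of this gap lie in non-neighbors of $w$. Neither of these contains both $\alpha'$ and $\alpha$, since it would then belong to the clique $S_u$. So one lies to the left and one to the right. It follows that $z$ and $x$ exist and lie in the gap of $w$.

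Conversely, if $w\in S_u$ is adjacent to neither $z$ nor $x$, its gap contains both of them, and hence $\alpha'$ and $\alpha$.
\end{cproof}

Insert a marker between $\alpha'$ and $\alpha$, and add it to the arcs of $L$. Do this at both ends of every span. Since $L$ is a clique, no adjacency is created. If two markers are inserted on the same edge, arcs still remain connected: a vertex of one marker set that contains the end of the other span also belongs to the other marker set.

We continue to call the representation $\mathcal M$. Its blocks contain exactly the low pieces outside $\Sigma$ that $\varphi$ sends to $O$. Moreover,
\begin{equation}\label{eq:common}
\text{the vertices of $A$ that meet a given block all contain a common pin.}
\end{equation}

\paragraph{Representatives.}
Let $Z^*$ be the set of vertices of $A$ that are adjacent to all other vertices of $A$ and complete to every piece lying in a stretch of $\mathcal M$.

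\begin{claim}\label{cl:reps}
There is a choice of at most $d$ representatives for which $Z=Z^*$.
\end{claim}

\begin{cproof}
Call a non-low piece \emph{bad} if some vertex of $Z^*$ is not complete to it. Then $\varphi$ sends every bad piece to a leg. For each leg with a bad piece, take the last bad piece $K$ of its chain, and choose as representative a vertex $w\in Z^*$ that is not complete to $K$. If $K'\prec K$, then $w\notin N(K')$, so $w$ is not complete to $K'$ either.

Therefore all representatives are complete to a non-low piece exactly when that piece is not bad. This gives $Z^*\subseteq Z$. The pieces in stretches are in $\Sigma$ or are non-low and not bad, so $Z\subseteq Z^*$.
\end{cproof}

This defines the test, and $\mathcal M$ shows that $\varphi$ satisfies (P1) and (P2). For (P3), let $w\in A\setminus Z$ contain all markers. It has a non-neighbor that meets a stretch. Its gap therefore lies inside that stretch, so $w$ covers all blocks.

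\paragraph{The exchange.}
Let $\psi$ pass the test, and let $X$ be the corresponding set. The combined assignment sends to $O$ the pieces of $X$ and some of the pieces that lie in stretches of $\mathcal M$. If $X=\emptyset$, we are done. Otherwise, let $\mathcal M'$ be a representation witnessing that $\psi$ passes. Form a new cycle from the stretches of $\mathcal M$ and the blocks of $\mathcal M'$, glued at the markers. A vertex $w\in A$ contains the same markers in both representations. There are three cases.
\begin{itemize}
\item It contains no marker. In both representations it then lies inside a stretch, because it contains a pin. It keeps its arc from $\mathcal M$.
\item It contains some but not all markers. In both representations it covers each block or stretch whose two ends it contains, and avoids each one whose two ends it misses. In the others it occupies an initial segment at the end it contains. So its new model is an arc.
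\item It contains all markers. If $w\in Z$, extend it over all stretches. This is allowed by Claim~\ref{cl:reps}. If $w\notin Z$, extend it over all blocks. This is allowed by (P3), and because every vertex of $A$ meeting a block contains a marker. In either case $w$ has at most one gap left.
\end{itemize}

The adjacencies of each piece are decided within a single block or stretch, so they are correct. Non-adjacent vertices of $A$ do not meet. Adjacent vertices of $A$ met in $\mathcal M$, and by \eqref{eq:common} they met in a stretch, where they still meet. All pins lie in stretches. After deleting the pieces that are no longer sent to $O$, we have the required pinned representation.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each frame from Lemma~\ref{lem:frames} that has property (i). We first limit the number of ways to assign a group.

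Call a piece $K$ \emph{full} if it induces an interval graph and every vertex of $N(K)$ is complete to $K$. In a chain, all pieces of a group except possibly the first are full. Suppose a distribution sends some piece of a group to a leg. Then all full pieces of that group fit this leg and can be moved into its chain, directly after that piece. Removing them from other chains or from $O$ does no harm.

So if a distribution exists, there is one that is \emph{tidy} on every group: each leg receives at most one non-full piece of the group, and all full pieces of the group have the same destination. A group has at most $(d+1)(n+1)^d$ tidy assignments.

For each stage, we build a table with one entry for each choice of heads and each test. An entry stores at most one partial distribution. We start with the empty assignment at stage $0$. To pass to the next stage, extend each stored partial distribution by each tidy assignment of the next group. If the result is a partial distribution, store it in every still empty entry that has its heads and whose test it passes.

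Suppose that a tidy distribution $\varphi$ exists. We show by induction that, at every stage, some stored partial distribution becomes a distribution when completed by the future part of $\varphi$. This holds at stage $0$. Let $\varphi'$ be such a completed distribution at stage $i-1$. Its past part at stage $i$ is among the extensions we generate, and it passes the test that Lemma~\ref{lem:exchange} provides for $\varphi'$. So the corresponding entry is filled by some $\psi$. By that lemma, $\psi$ can also be completed by the future part of $\varphi$.

At the last stage, the table therefore contains a distribution. For each stored assignment, we attempt the construction of Lemma~\ref{lem:frames}(iii) and check whether the result is an $H$-representation of $G$. We accept only if it is. If $G$ is an $H$-graph, this happens for the frame given by Lemma~\ref{lem:frames}.

There are at most $n$ stages and $(n+1)^d$ choices of heads. By Lemmas~\ref{lem:frames} and~\ref{lem:tests}, the total running time is $f(H)\cdot n^{\Oh(\|H\|^2)}$.
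\end{proof}

\begin{thebibliography}{99}
\bibitem{Beyond} D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, O.~\c{C}a\u{g}{\i}r{\i}c{\i}, J.~Derbisz, T.~A. Hartmann, P.~Hlin\v{e}n\'y, J.~Kratochv\'{\i}l, T.~Krawczyk, and P.~Zeman. Recognizing $H$-graphs -- beyond circular-arc graphs. In \emph{MFCS 2023}.

\bibitem{BBC} A.~Berry, J.-P. Bordat, and O.~Cogis. Generating all the minimal separators of a graph. \emph{Int. J. Found. Comput. Sci.}, 11, 2000.

\bibitem{BHT} M.~B\'{\i}r\'o, M.~Hujter, and Zs.~Tuza. Precoloring extension. I. Interval graphs. \emph{Discrete Math.}, 100, 1992.

\bibitem{BL} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.}, 13, 1976.

\bibitem{CTVZ} S.~Chaplick, M.~T\"opfer, J.~Voborn\'{\i}k, and P.~Zeman. On $H$-topological intersection graphs. \emph{Algorithmica}, 83, 2021.

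\bibitem{DK} J.~Derbisz and T.~Krawczyk. Circular-arc graphs and the Helly property. arXiv preprint, 2024.

\bibitem{FGR} F.~V. Fomin, P.~A. Golovach, and J.-F. Raymond. On the tractability of optimization problems on $H$-graphs. \emph{Algorithmica}, 82, 2020. arXiv:1709.09737.

\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 18, 1967.

\bibitem{Golumbic} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Elsevier, second edition, 2004.

\bibitem{Hsu} W.-L. Hsu. $O(m\cdot n)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. \emph{SIAM J. Comput.}, 24, 1995.

\bibitem{McConnell} R.~M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica}, 37, 2003.

\bibitem{Tucker} A.~Tucker. An efficient test for circular-arc graphs. \emph{SIAM J. Comput.}, 9, 1980.
\end{thebibliography}

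\end{document}
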